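\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Multitype branching and multitype coalescents:\\ A short proof of the homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homeomorphism of Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez between multitype continuous state branching processes and multitype $\Lambda$-coalescents. The branching mechanism and the merger rates are values of the same positive linear functionals. The Weierstrass theorem, applied in two coordinate systems, shows that they converge together. We also show that each of these two convergences is equivalent to weak convergence of the corresponding processes. No moments are assumed, and explosion is allowed.
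\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite[Theorem 3.1]{GKNP}. That theorem concerns an explicit change of parameters which turns multitype continuous state branching processes (MCSBPs) into multitype $\Lambda$-coalescents. It asserts that this map is a homeomorphism when both classes carry the topology of weak convergence on path space.

The proof rests on one observation. For each type $i$, the diffusion coefficient, the cross-type drift and the jump measure of an MCSBP can be collected into one positive linear functional $L_i$. On compensated exponentials, $L_i$ returns the branching mechanism. On polynomials in the variables $w_j/(w_j+z_j)$, it returns the merger rates. In a second system of coordinates, the polynomials are combinations of exponentials. A single lemma, which says that convergence on polynomials forces convergence on all test functions, therefore compares the two sides in both directions.

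\medskip

Let us recall the background. Coalescents with multiple mergers go back to Pitman \cite{Pitman} and Sagitov \cite{Sagitov}. Bertoin and Le Gall \cite{BLG} found the Bolthausen--Sznitman coalescent in the genealogy of Neveu's branching process, and Birkner et al.\ \cite{Birkner} obtained the Beta-coalescents from stable branching. For general branching mechanisms, Johnston and Lambert \cite{JL} computed the local merger rates, in which the substitution $w\mapsto w/(w+z)$ appears. Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP} used this substitution to formulate the homeomorphism for one type.

\medskip

Multitype $\Lambda$-coalescents were classified by Johnston, Kyprianou and Rogers \cite{JKR}, and the multitype homeomorphism is due to the authors of \cite{GKNP}. Their argument, the only earlier one for several types that we know of, has three parts. They first treat the parameter spaces, with product topologies. They then pass from parameters to coalescents by proving tightness and identifying the limit. Finally, for MCSBPs, they check the convergence criterion for infinitely divisible laws, using a partition of unity and a change of truncation function, and apply the multiparameter Lamperti representation and continuity theorem of Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}. These steps lead only from parameters to laws. Convergence of laws does not imply convergence of parameters (Example \ref{ex:small}), so a further argument is needed for a homeomorphism between the spaces of laws.

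The proof below covers both directions and uses neither L\'evy processes nor Lamperti transforms. Apart from the existence of the processes, its main input is the textbook convergence theorem for Feller processes. No result of \cite{GKNP} or \cite{CGP} is used. The statement in \cite{GKNP} does not specify the initial states or the state after explosion. We specify them in Section \ref{sec:main}, and explain the choices by examples.

\medskip

Several devices are borrowed. Recording the local part of a functional as an atom at the origin is the idea behind Khintchine's canonical measure \cite{GK} and Pitman's measure $\Lambda$. The index set $\Gamma_i$ below and the role of its minimal elements come from \cite{JKR}. Bansaye, Caballero and M\'el\'eard \cite{BCM} test convergence of characteristics on small classes of functions by a Stone--Weierstrass argument, close in spirit to Lemma \ref{lem:chart}. Inverting a short time average, as in Proposition \ref{prop:branch}, is the classical way to recover the generator of a norm-continuous semigroup \cite[Chapter I]{EN}.

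\section{Multitype processes}

This section fixes the two classes of processes, largely in the notation of \cite{GKNP}. Let $[d]=\{1,\dots,d\}$, and let $e_1,\dots,e_d$ be the unit vectors of $\mathbb R^d$. We write $|w|=\sum_j w_j$ for $w\in\mathbb R_+^d$, and $u^k=\prod_j u_j^{k_j}$ for $k\in\mathbb N_0^d$. For $i\in[d]$ put
\[
\Gamma_i=\mathbb N_0^d\setminus\{0,e_i\},\qquad h_i(u)=u_i^2+\sum_{j\ne i}u_j .
\]
Thus $k\in\Gamma_i$ exactly when $u^k$ is divisible by one of the $d$ summands of $h_i(u)$.

\subsection{Multitype $\Lambda$-coalescents}

A $d$-type partition is a partition in which each block carries a label from $[d]$. We give the set $\mathbf P_d(\mathbb N)$ of $d$-type partitions of $\mathbb N$ the topology generated by the restrictions $\pi\mapsto\pi|_J$ to finite sets $J$. This topology is compact and metrisable, and it is the one used in \cite{GKNP}.

Let $\mathbf L^{\mathrm{coal}}_{\mathrm{prop}}$ be the set of pairs $(\rho,\mathcal Q)$, where $\rho\in\mathbb R_+^{d\times d}$ and $\mathcal Q_1,\dots,\mathcal Q_d$ are measures on $[0,1]^d$, carried by $[0,1)^d\setminus\{0\}$, with $\int h_i\,d\mathcal Q_i<\infty$.

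\begin{definition}[Multitype $\Lambda$-coalescent, \cite{JKR}]
The coalescent with pair $(\rho,\mathcal Q)$ is the c\`adl\`ag Markov process $\Pi$ on $\mathbf P_d(\mathbb N)$ whose restriction to any finite set is the following Markov chain. Suppose there are $m_j$ blocks of type $j$ for each $j$, and let $k\in\Gamma_i$ with $k\le m$. Then any given collection with $k_j$ blocks of each type $j$ is replaced by its union, labelled $i$, at rate
\begin{equation}\label{eq:rates}
\lambda^i_{m,k}=\rho_{ii}1_{\{k=2e_i\}}+\sum_{j\ne i}\rho_{ij}1_{\{k=e_j\}}+\int u^k(1-u)^{m-k}\,\mathcal Q_i(du).
\end{equation}
\end{definition}

\subsection{Multitype continuous state branching processes}

Let $U_d=\mathbb R_+^d\setminus\{0\}$. For $a\in\mathbb R^d$, let $\mathbf\Psi^{\mathrm{branch}}_a$ be the set of triplets $(B,c,\mu)$ such that $B=(b_{ij})$ is a $d\times d$ matrix with diagonal $a$ and nonnegative off-diagonal entries, $c\in\mathbb R_+^d$, and $\mu_1,\dots,\mu_d$ are measures on $U_d$ with
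\begin{equation}\label{eq:int}
\int\sum_j(1\wedge w_j)^{1+\delta_{ij}}\,\mu_i(dw)<\infty .
\end{equation}
The \emph{branching mechanism} $\varphi=(\varphi_1,\dots,\varphi_d)$ is given, for $\theta\in(0,\infty)^d$, by
\begin{equation}\label{eq:mech}
\varphi_i(\theta)=c_i\theta_i^2-\sum_j b_{ji}\theta_j+\int f_{i,\theta}\,d\mu_i,
\qquad f_{i,\theta}(w)=e^{-\langle\theta,w\rangle}-1+\theta_i(1\wedge w_i).
\end{equation}
Condition \eqref{eq:int} permits explosion. We therefore work on the one-point compactification $E=\mathbb R_+^d\cup\{\infty\}$, and put $p_\theta(x)=e^{-\langle\theta,x\rangle}$ and $p_\theta(\infty)=0$.

\begin{definition}[MCSBP]
The MCSBP with triplet $(B,c,\mu)$ is the c\`adl\`ag Feller process $X$ on $E$, absorbed at $\infty$, such that
\begin{equation}\label{eq:laplace}
\mathbb E_x[p_\theta(X(t))]=p_{v(t,\theta)}(x),\qquad \theta\in(0,\infty)^d .
\end{equation}
Here $v(\cdot,\theta):\mathbb R_+\to(0,\infty)^d$ is the solution of $\partial_tv=-\varphi(v)$ with $v(0,\theta)=\theta$.
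\end{definition}

Both $v$ and $X$ exist for every triplet, by Duffie, Filipovi\'c and Schachermayer \cite[Theorem 2.7 and Section 6]{DFS}. This is the construction on which \cite{GKNP} also relies.

\section{The homeomorphism between MCSBPs and multitype $\Lambda$-coalescents}\label{sec:main}

Fix $z\in(0,\infty)^d$. Let $T_z(w)=(w_j/(w_j+z_j))_{j\in[d]}$, and write $\mathbf T_z$ for the operation of taking image measures under $T_z$. The map of \cite{GKNP} is $H_z(B,c,\mu)=(\rho,\mathcal Q)$, where
\begin{equation}\label{eq:H}
\rho_{ii}=\frac{2c_i}{z_i},\qquad \rho_{ij}=b_{ji}\frac{z_i}{z_j}\quad(j\ne i),\qquad \mathcal Q_i=z_i\mathbf T_z\mu_i .
\end{equation}

There are two topologies on each side. In the \emph{parameter topologies}, convergence means convergence of the matrices and vectors, together with weak convergence of all the finite measures $u_j^{1+\delta_{ij}}\mathcal Q_i(du)$ on $[0,1]^d$, respectively $(1\wedge w_j)^{1+\delta_{ij}}\mu_i(dw)$ on $U_d$.

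To regard a process as a single law on path space, we need an initial condition. Fix any $\pi_0\in\mathbf P_d(\mathbb N)$ with infinitely many blocks of each type. Fix also any probability measure $\eta$ on $\mathbb R_+^d$ that is not carried by a proper linear subspace. For instance, $\eta$ may be uniform on $\{e_1,\dots,e_d\}$, or a point mass at any $x>0$ when $d=1$. For $T>0$, define:
\begin{itemize}
\item $\mathcal C$, the set of laws on $D([0,T],\mathbf P_d(\mathbb N))$ of the coalescents with pair in $\mathbf L^{\mathrm{coal}}_{\mathrm{prop}}$, started from $\pi_0$;
\item $\mathcal B$, the set of laws on $D([0,T],E)$ of the MCSBPs with triplet in $\mathbf\Psi^{\mathrm{branch}}_a$, started from $\eta$.
\end{itemize}
The path spaces carry the Skorokhod $J_1$ topology. The sets $\mathcal B$ and $\mathcal C$ carry the Prohorov metric, which metrises weak convergence, denoted by $\Rightarrow$.

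\begin{theorem}[Homeomorphism]\label{thm:main}
Let $a\in\mathbb R^d$, $z\in(0,\infty)^d$ and $T>0$.
\begin{enumerate}
\item[(i)] The map $H_z:\mathbf\Psi^{\mathrm{branch}}_a\to\mathbf L^{\mathrm{coal}}_{\mathrm{prop}}$ is a homeomorphism for the parameter topologies. Its inverse is given by
\begin{equation}\label{eq:Hinv}
c_i=\frac{z_i\rho_{ii}}2,\qquad b_{ii}=a_i,\qquad b_{ij}=\rho_{ji}\frac{z_i}{z_j}\quad(j\ne i),\qquad \mu_i=\frac1{z_i}\mathbf T_z^{-1}\mathcal Q_i .
\end{equation}
\item[(ii)] Each law in $\mathcal B$ or $\mathcal C$ determines its parameters, and the map $\mathcal B\to\mathcal C$ induced by $H_z$ is a homeomorphism.
\end{enumerate}
\end{theorem}

The case $z=(1,\dots,1)$ is Theorem 3.1 of \cite{GKNP}, and general $z$ is the subject of the remark that follows it there.

\begin{remark}
By Propositions \ref{prop:coal} and \ref{prop:branch} below, convergence in $\mathcal B$ or $\mathcal C$ is equivalent to weak convergence from every initial state and on every time horizon. So the choices of $\pi_0$, $\eta$ and $T$ do not matter, and the theorem may equally be read as a statement about Markov families.
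\end{remark}

\begin{remark}
For $\mathcal B$, the authors of \cite{GKNP} use the uniform Skorokhod topology. It asks for uniform closeness, after a time change close to the identity, over the whole time interval and in a compactified state space (see \cite{CLU}). On $[0,T]$ this is the $J_1$ topology. For processes that do not explode, weak convergence in $D([0,T],E)$ is the same as in its subspace $D([0,T],\mathbb R_+^d)$.
\end{remark}

\subsection{Examples}

The following examples are not needed for the proof. The first separates the two parts of the theorem, and the other two explain our conventions.

\begin{example}[Small jumps]\label{ex:small}
Let $d=1$, $\rho^{(n)}=0$ and $\mathcal Q^{(n)}=n^2\delta_{1/n}$ for $n\ge2$. The rates $n^{2-k}(1-1/n)^{m-k}$ tend to $1_{\{k=2\}}$. By Proposition \ref{prop:coal}, the laws converge to that of Kingman's coalescent, for which $\rho=1$. Hence the parameter topology is strictly finer than the topology of $\mathcal C$.
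\end{example}

\begin{example}[A single starting point]
Let $d=3$, $a=c=0$ and $\mu=0$. If $B$ is either of the two cyclic permutation matrices, the MCSBP started from $(1,1,1)$ is $X(t)=e^t(1,1,1)$. The two coalescents differ, because their types rotate in opposite directions. Without a condition on $\eta$, therefore, $H_z$ would not define a map on laws.
\end{example}

\begin{example}[Explosion]
One cannot replace $E$ by the compactification $[0,\infty]^d$ that appears in \cite[Proposition 2]{GKNP}. Take $d=2$, $a=c=0$, $b_{12}=0$, $b_{21}=1/n$, $\mu_2=0$ and $\mu_1(dw)=w_1^{-3/2}dw_1\,\delta_0(dw_2)$. The associated coalescents converge to the one with $b_{21}=0$.

Start the MCSBP from $e_1$. Its first coordinate has mechanism $4\theta-2\sqrt{\pi\theta}$, so it explodes at a time $\zeta<T$ with a positive probability that does not depend on $n$. On this event the second coordinate $n^{-1}\int_0^tX_1(r)\,dr$ increases continuously to $\infty$ as $t\uparrow\zeta$, by the Lamperti representation \cite{CLU}. In particular it passes through $1$. For $b_{21}=0$, the second coordinate is $0$ before $\zeta$. Whether it is declared to be $0$ or $\infty$ afterwards, the bounded continuous functional $\sup_{t\le T}\min\{x_2(t),1/x_2(t)\}$ shows that the laws do not converge to this one in $D([0,T],[0,\infty]^2)$.
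\end{example}

\section{Proof of the homeomorphism}

We begin with the parameter spaces, where we prove part (i) and show that branching mechanisms converge exactly when merger rates do. We then characterise weak convergence of coalescents and of MCSBPs, and combine the three equivalences. Throughout, a superscript $(n)$ marks the objects attached to the $n$-th term of a sequence of parameters. Objects without it belong to a proposed limit in the same parameter space.

We use two standard facts. The first follows from the portmanteau theorem.
\begin{enumerate}
\item[(A)] If finite measures $\nu^{(n)}$ and $\nu$ on a metric space are all carried by a Borel set $S$, then $\nu^{(n)}\to\nu$ weakly on the whole space if and only if this holds on $S$.
\end{enumerate}
The second is the Trotter--Kurtz theorem, combined with the fact that a dense invariant subspace of the domain is a core \cite[Theorem 19.25 and Proposition 19.9]{Kallenberg}.
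\begin{enumerate}
\item[(B)] Let $Y^{(n)}$ and $Y$ be c\`adl\`ag Feller processes on a compact metric space $K$, with generators $A^{(n)}$ and $A$ and a common initial law. Let $\mathcal D$ be a dense subspace of $C(K)$ that lies in all the domains and is invariant under the semigroup of $Y$. If $A^{(n)}f\to Af$ uniformly for each $f\in\mathcal D$, then $Y^{(n)}\Rightarrow Y$ in $D(\mathbb R_+,K)$.
\end{enumerate}
A Feller process almost surely does not jump at a given time, so the convergence in (B) also holds in $D([0,T],K)$.

\subsection{The parameter spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The assertions about $B$, $c$ and $\rho$ are clear. For the measures, note that $T_z$ is a homeomorphism from $U_d$ onto $[0,1)^d\setminus\{0\}$, and that
\[
T_z(w)_j=r_j(w)\,(1\wedge w_j),\qquad r_j(w)=\frac{1\vee w_j}{w_j+z_j},
\]
where $r_j$ and $1/r_j$ are bounded and continuous. So $u_j^{1+\delta_{ij}}\mathcal Q_i(du)$ arises from $(1\wedge w_j)^{1+\delta_{ij}}\mu_i(dw)$ by multiplying by $z_ir_j^{1+\delta_{ij}}$ and applying $\mathbf T_z$. Both operations and their inverses preserve finiteness and weak convergence. By (A), it makes no difference whether weak convergence is taken on $[0,1)^d\setminus\{0\}$ or on $[0,1]^d$.
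\end{proof}

We now introduce the functionals. Fix $i\in[d]$. Let $\mathcal V_i$ be the space of bounded continuous functions $f$ on $\mathbb R_+^d$ that are smooth near $0$ and satisfy $f(0)=\partial_if(0)=0$. Here ``smooth near $0$'' means that $f$ agrees near $0$ with a $C^\infty$ function on $\mathbb R^d$. Given a triplet, define for $f\in\mathcal V_i$
\[
L_if=\ell_if+\int f\,d\mu_i,\qquad
\ell_if=c_i\,\partial_{ii}f(0)+\sum_{j\ne i}b_{ji}\,\partial_jf(0).
\]
The integral converges by \eqref{eq:int}, because $f=O(h_i)$ near $0$. The derivatives in $\ell_if$ are the limits of $2f(\varepsilon e_i)/\varepsilon^2$ and $f(\varepsilon e_j)/\varepsilon$ as $\varepsilon\downarrow0$. Hence $\ell_if\ge0$ when $f\ge0$, and
\begin{equation}\label{eq:local}
\ell_i(gf)=g(0)\,\ell_if\qquad\text{if $g$ is continuous and $f,\,gf\in\mathcal V_i$.}
\end{equation}

Call $s:\mathbb R_+^d\to[0,1]^d$ a \emph{chart} for type $i$ if it is a homeomorphism onto its image, is smooth near $0$ with invertible Jacobian at $0$, and satisfies
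\[
s(0)=0,\qquad \partial_is_j(0)=0\quad\text{for } j\ne i .
\]
Then the monomials $s^k:w\mapsto s(w)^k$ with $k\in\Gamma_i$ belong to $\mathcal V_i$.

\begin{lemma}\label{lem:chart}
Let $s$ be a chart for type $i$. If $L_i^{(n)}s^k\to L_is^k$ for all $k\in\Gamma_i$, then
\begin{equation}\label{eq:Lconv}
L_i^{(n)}f\to L_if\qquad\text{for all }f\in\mathcal V_i .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_i$. On the $\sigma$-compact set $S=s(\mathbb R_+^d)$ define the finite positive measure
\[
\Lambda=\ell_i(h\circ s)\,\delta_0+h\cdot(\mu_i\circ s^{-1}),
\]
and define $\Lambda^{(n)}$ in the same way. By \eqref{eq:local},
\begin{equation}\label{eq:Lambda}
L_i\bigl((gh)\circ s\bigr)=\int g\,d\Lambda\qquad\text{if $g\in C_b(S)$ and $(gh)\circ s\in\mathcal V_i$,}
\end{equation}
and likewise for each $n$. If $g$ is a polynomial, then $gh$ is a linear combination of monomials $u^k$ with $k\in\Gamma_i$. The hypothesis thus gives $\int g\,d\Lambda^{(n)}\to\int g\,d\Lambda$ for all polynomials $g$, including $g=1$. By the Weierstrass theorem, $\Lambda^{(n)}\to\Lambda$ weakly on $[0,1]^d$, and by (A) also on $S$.

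Now let $f\in\mathcal V_i$ and $F=f\circ s^{-1}\in C_b(S)$. By the inverse function theorem, $F$ is smooth near $0$. We have $F(0)=0$. Also $\partial_iF(0)=0$, since $0=\partial_if(0)=\partial_iF(0)\,\partial_is_i(0)$ and $\partial_is_i(0)\ne0$. Put
\[
P(u)=\tfrac12\partial_{ii}F(0)\,u_i^2+\sum_{j\ne i}\partial_jF(0)\,u_j .
\]
As $u\to0$ in $[0,1]^d$, every quadratic monomial other than $u_i^2$ is $o(h(u))$, and so is $|u|^3$. Taylor's formula therefore gives $F-P=o(h)$. Moreover, $h$ is bounded away from zero outside any neighbourhood of $0$. Hence $g=(F-P)/h$, with $g(0)=0$, belongs to $C_b(S)$. Since $f=P\circ s+(gh)\circ s$, identity \eqref{eq:Lambda} yields
\[
L_i^{(n)}f=L_i^{(n)}(P\circ s)+\int g\,d\Lambda^{(n)}\longrightarrow L_i(P\circ s)+\int g\,d\Lambda=L_if. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:equiv}
Consider triplets in $\mathbf\Psi^{\mathrm{branch}}_a$ and their images under $H_z$. For each $i\in[d]$, each of the following conditions is equivalent to \eqref{eq:Lconv}:
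\begin{enumerate}
\item[(a)] $\lambda^{i,(n)}_{m,k}\to\lambda^i_{m,k}$ for all $k\in\Gamma_i$ and $m\ge k$;
\item[(b)] $\varphi_i^{(n)}(\theta)\to\varphi_i(\theta)$ for all $\theta\in(0,\infty)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $T_z$ is a chart. For $k\in\Gamma_i$, the number $\ell_i(T_z^k)$ equals $2c_i/z_i^2$ if $k=2e_i$, equals $b_{ji}/z_j$ if $k=e_j$, and vanishes otherwise. Using \eqref{eq:H} and \eqref{eq:local}, we can thus rewrite \eqref{eq:rates} and \eqref{eq:mech} as
\begin{equation}\label{eq:key}
\lambda^i_{m,k}=z_i\,L_i\bigl(T_z^k(1-T_z)^{m-k}\bigr),\qquad
\varphi_i(\theta)=-a_i\theta_i+L_if_{i,\theta}.
\end{equation}
So \eqref{eq:Lconv} implies (a) and (b). Conversely, (a) with $m=k$ is the hypothesis of Lemma \ref{lem:chart} for $s=T_z$, and gives \eqref{eq:Lconv}.

Finally assume (b), and consider the map $s$ given by
\[
s_i(w)=1-e^{-|w|},\qquad s_j(w)=e^{-|w|}(1-e^{-w_j})\quad(j\ne i).
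\]
Its components have linear parts $|w|$ and $w_j$ at $0$. It is inverted continuously by $|w|=-\log(1-s_i)$ and $w_j=-\log(1-s_j/(1-s_i))$. So it is a chart. For $k\in\Gamma_i$, expanding the product gives a finite sum
\[
s(w)^k=\gamma_0+\sum_{\theta\in(0,\infty)^d}\gamma_\theta\, e^{-\langle\theta,w\rangle}.
\]
As $s^k\in\mathcal V_i$, we have $\gamma_0+\sum_\theta\gamma_\theta=0$ and $\sum_\theta\gamma_\theta\theta_i=0$. Therefore $s^k=\sum_\theta\gamma_\theta f_{i,\theta}$. By (b) and \eqref{eq:key}, $L_i^{(n)}s^k\to L_is^k$, and Lemma \ref{lem:chart} gives \eqref{eq:Lconv}.
\end{proof}

\subsection{The space of multitype $\Lambda$-coalescents}

The merger rates can be read off from the first jump of a finite restriction. This leads to the following criterion.

\begin{proposition}\label{prop:coal}
If $\lambda^{i,(n)}_{m,k}\to\lambda^i_{m,k}$ for all $i\in[d]$, $k\in\Gamma_i$ and $m\ge k$, then $\Pi^{(n)}\Rightarrow\Pi$ in $D([0,T],\mathbf P_d(\mathbb N))$ for every common initial law. Conversely, if $\Pi^{(n)}\Rightarrow\Pi$ from the initial state $\pi_0$, then these rates converge.
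\end{proposition}

\begin{proof}
Let $\mathcal D$ consist of the functions of $\pi$ that depend only on $\pi|_J$ for some finite $J$. It is dense in $C(\mathbf P_d(\mathbb N))$ by the Stone--Weierstrass theorem. On functions of $\pi|_J$, the semigroup of $\Pi$ acts as $e^{tG_J}$, where $G_J$ is the rate matrix of the finite chain $\Pi|_J$. Hence $\Pi$ is Feller, $\mathcal D$ is invariant, and the generator acts on these functions as $G_J$. The same holds for $\Pi^{(n)}$. If the rates converge, then $G_J^{(n)}\to G_J$ for each $J$, and (B) applies.

For the converse, fix $i$, $k$ and $m$. Choose a finite $J$ such that $\pi_0|_J$ has $m_j$ blocks of each type $j$. Let $q$ be the total rate at which $\Pi|_J$ leaves $\pi_0|_J$. Let $\sigma$ be the state obtained by merging a given collection with type counts $k$ into a block of type $i$. No other transition leads to $\sigma$, so
\begin{align*}
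\mathbb P(\Pi|_J\text{ is constant on }[0,T])&=e^{-qT},\\
\mathbb P(\Pi|_J\text{ jumps by time $T$, and its first jump is to }\sigma)&=\lambda^i_{m,k}\int_0^Te^{-qt}\,dt .
\end{align*}
Both events are open and closed in path space, because two sufficiently close paths have the same restriction to $J$ up to a time change. Their probabilities therefore converge. The first identity gives $q^{(n)}\to q$, and the second then gives $\lambda^{i,(n)}_{m,k}\to\lambda^i_{m,k}$.
\end{proof}

\subsection{The space of MCSBPs}

For branching processes, the first jump is replaced by Dynkin's formula, which we read as a system of $d$ linear equations for the vector $\varphi(\theta)$.

\begin{proposition}\label{prop:branch}
If $\varphi^{(n)}\to\varphi$ pointwise on $(0,\infty)^d$, then $X^{(n)}\Rightarrow X$ in $D([0,T],E)$ for every common initial law. Conversely, if $X^{(n)}\Rightarrow X$ from the initial law $\eta$, then $\varphi^{(n)}\to\varphi$ pointwise on $(0,\infty)^d$.
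\end{proposition}

\begin{proof}
For $\theta\in(0,\infty)^d$, let $g_\theta(x)$ be the column vector $x\,e^{-\langle\theta,x\rangle}$, with $g_\theta(\infty)=0$. It is continuous on $E$. The second derivatives of $p_\theta(x)$ in $\theta$ are bounded in $x$, locally uniformly in $\theta$. We may therefore differentiate \eqref{eq:laplace} at $t=0$ in the supremum norm. Thus $p_\theta$ lies in the domain of the generator $A$ of $X$, and
\begin{equation}\label{eq:gen}
Ap_\theta=g_\theta^{\mathsf T}\varphi(\theta).
\end{equation}
The span $\mathcal D$ of $1$ and the functions $p_\theta$ is dense in $C(E)$ by the Stone--Weierstrass theorem, and is invariant by \eqref{eq:laplace}. If $\varphi^{(n)}\to\varphi$, then the generators converge on $\mathcal D$ by \eqref{eq:gen}, and (B) applies.

For the converse, fix $\theta$ and start all processes from $\eta$. Dynkin's formula and \eqref{eq:gen} give
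\[
\mathbb E\bigl[p_\theta(X(t))-p_\theta(X(0))\bigm|X(0)\bigr]
=\mathbb E\Bigl[\int_0^tg_\theta(X(r))^{\mathsf T}dr\Bigm|X(0)\Bigr]\varphi(\theta).
\]
Multiplying by $g_\theta(X(0))$ and taking expectations, we obtain $y_t=M_t\,\varphi(\theta)$, where
\[
y_t=\mathbb E\bigl[g_\theta(X(0))\bigl(p_\theta(X(t))-p_\theta(X(0))\bigr)\bigr],\qquad
M_t=\mathbb E\Bigl[g_\theta(X(0))\int_0^tg_\theta(X(r))^{\mathsf T}dr\Bigr].
\]
By right continuity and bounded convergence, $M_t/t\to\int g_\theta g_\theta^{\mathsf T}\,d\eta$ as $t\downarrow0$. This matrix is positive definite, since $\eta$ is not carried by a proper subspace. We can thus fix $t\in(0,T)$ for which $M_t$ is invertible.

The entries of $y_t$ and $M_t$ are expectations of bounded functionals that are continuous at every path with no jump at $t$, and hence at almost every path of $X$. So $X^{(n)}\Rightarrow X$ implies $y_t^{(n)}\to y_t$ and $M_t^{(n)}\to M_t$. In particular $M_t^{(n)}$ is invertible for large $n$, and
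\[
\varphi^{(n)}(\theta)=\bigl(M_t^{(n)}\bigr)^{-1}y_t^{(n)}\longrightarrow M_t^{-1}y_t=\varphi(\theta). \qedhere
\]
\end{proof}

It remains to put the three equivalences together.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $X^{(n)}$ and $X$ be MCSBPs with triplets in $\mathbf\Psi^{\mathrm{branch}}_a$, started from $\eta$. Let $\Pi^{(n)}$ and $\Pi$ be the coalescents assigned to them by $H_z$, started from $\pi_0$. Proposition \ref{prop:branch}, Lemma \ref{lem:equiv} and Proposition \ref{prop:coal} give, in this order,
\begin{equation}\label{eq:chain}
X^{(n)}\Rightarrow X
\quad\text{iff}\quad \varphi^{(n)}\to\varphi
\quad\text{iff}\quad \lambda^{i,(n)}_{m,k}\to\lambda^i_{m,k}\ \text{for all }i,m,k
\quad\text{iff}\quad \Pi^{(n)}\Rightarrow\Pi .
\end{equation}
Apply this and Lemma \ref{lem:equiv} to constant sequences. It follows that either law determines $L_1,\dots,L_d$. The values of $L_i$ on functions vanishing near $0$ determine $\mu_i$. Hence $\ell_i$ is determined, and with it $c_i$ and the $b_{ji}$. So each law determines its parameters, and by part (i) the map $H_z$ induces a bijection $\mathcal B\to\mathcal C$. Both spaces are metric, and \eqref{eq:chain} says that this bijection and its inverse are continuous.
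\end{proof}

\end{document}
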